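\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}

\title[Additive rigidity of every order]{Additive rigidity of every order\\ for images of finite-rank groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a subgroup of rank $r$ of an abelian variety in characteristic zero, and let $f$ be any rational map to affine space. We prove that, for every $m$, each finite set $X\subseteq f(\Gamma)$ has $m$-fold additive energy at most $C^{1+r}|X|^m$, so that $|mX|\ge C^{-1-r}|X|^m$. Choi proved this for $m=2$ and finite morphisms. Our theorem extends to correspondences from a semiabelian variety to any commutative algebraic group, under a non-degeneracy condition that is also necessary. This carries sumset and sum-product theorems of Harrison, Mudgal and Schmidt from dimension one to all dimensions. For simple abelian varieties we find the exact main terms of the energy and of the sumset, and show that $f(\Gamma)$ is a union of $C^{1+r}$ $B_m$-sets.
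\end{abstract}

\maketitle

\section{Introduction}

Throughout, $F$ is an algebraically closed field of characteristic $0$. Varieties are reduced and are identified with their $F$-points. The rank of an abelian group $\Gamma$ is $\dim_{\mathbb Q}\Gamma\otimes\mathbb Q$. A \emph{coset} in an algebraic group is a translate of a connected closed subgroup. For a finite subset $X$ of an abelian group, $mX$ denotes the $m$-fold sumset, and
\[
E_m(X)=\#\{(x_1,\dots,x_{2m})\in X^{2m}: x_1+\dots+x_m=x_{m+1}+\dots+x_{2m}\}.
\]
Trivially $E_m(X)\ge |X|^m\ge|mX|$. By Cauchy--Schwarz, $|mX|\,E_m(X)\ge |X|^{2m}$.

\subsection{Previous results}
Let $A$ be an abelian variety of dimension $g$, let $\Gamma\subseteq A$ have rank $r$, and let $f:A\to\PP^n$ be a morphism that is finite of degree $d$ onto an image of degree $t$. Choi \cite[Theorem 1.1]{C1} proved, for simple $A$, that every finite subset $X$ of $f(\Gamma)$ in an affine chart satisfies
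\begin{equation}\label{choi}
E_2(X)\le C(g,d,t)^{1+r}|X|^2,\qquad |X+X|\ge C(g,d,t)^{-1-r}|X|^2 .
\end{equation}
In the sequel \cite{C2} Choi removed the simplicity assumption. The introduction of \cite{C1} names two limitations of the method: it treats only two-fold sums, and it treats only finite morphisms rather than general correspondences. Both remain in \cite{C2}.

More is known in dimension one. Garcia-Fritz and Pasten \cite{GP} bounded the length of arithmetic progressions in $f(\Gamma)$ for elliptic curves. Harrison, Mudgal and Schmidt \cite[Theorem 2.1]{HMS} considered one-dimensional complex groups $G\not\cong\Ga$ and $H$, and correspondences $\mathcal C_1,\dots,\mathcal C_m$ of degree $d$ between them that are not translates of subgroups. They proved
\[
|\mathcal C_1(S)+\dots+\mathcal C_m(S)|\ge c(d,m)^{1+r}|S|^m
\]
for finite subsets $S$ of a group of rank $r$, and deduced sum-product theorems for one-dimensional groups. To our knowledge, \cite{C2} and \cite{HMS} are the strongest previous results of this kind.

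\subsection{New results}
We remove both limitations, in every dimension. We first state the result for rational maps.

Let $L$ be an ample line bundle on an abelian variety $A$ of dimension $g\ge1$, and put $\delta=(L^g)$. Take any $s_0,\dots,s_n\in H^0(A,L)$ with $s_0\ne0$, and put
\begin{equation}\label{setup}
U=\{s_0\neq0\},\qquad f=(s_1/s_0,\dots,s_n/s_0):U\to F^n .
\end{equation}
Every rational map from $A$ to affine space can be written in this way. The sections may have base points, and $f$ may have fibres of positive dimension.

\begin{mainthm}\label{A}
For every $m\ge2$ there is $C=C(g,\delta,m)$ with the following property. If $f$ is as in \eqref{setup} and $\Gamma\subseteq A$ is a subgroup of finite rank $r$, then all finite sets $X,X_1,\dots,X_m\subseteq f(\Gamma\cap U)$ satisfy
\[
E_m(X)\le C^{1+r}|X|^m,\qquad |X_1+\dots+X_m|\ge C^{-1-r}|X_1|\cdots|X_m| .
\]
\end{mainthm}

The bound \eqref{choi} is the case where $m=2$ and the sections define a finite morphism, so that $\delta=dt$. Even for $m=2$, Theorem~\ref{A} goes beyond \cite{C2}: for example, it applies to a single rational function on an abelian surface.

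Now let $G$ be a semiabelian variety and $H$ a connected commutative algebraic group, both written additively. A \emph{correspondence} is a locally closed subset $Z\subseteq G\times H$ whose projection to $G$ has finite fibres. Nothing is assumed about its projection to $H$. For $S\subseteq G$ put
\[
Z(S)=\{x\in H:(P,x)\in Z\text{ for some }P\in S\}.
\]
We call $Z$ \emph{degenerate} if there is a coset $T\subseteq G\times H$ such that $Z\cap T$ is Zariski dense in $T$ and the image of $T$ in $H$ is not a point. The \emph{complexity} of $(G,H,Z)$, defined in Section~\ref{s:bounded}, bounds the ambient dimensions and the number and degrees of the defining equations. It does not involve their coefficients.

\begin{mainthm}\label{B}
For all $k\ge2$ and $D\geq 1$ there is $C=C(k,D)$ with the following property. Let $Z_1,\dots,Z_k\subseteq G\times H$ be non-degenerate correspondences, with each $(G,H,Z_i)$ of complexity at most $D$. Let $\Gamma\subseteq G$ be a subgroup of finite rank $r$. Then for all finitely supported $w_i:Z_i(\Gamma)\to[0,\infty)$ and all $u\in H$,
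\begin{equation}\label{main}
\sum_{x_1+\dots+x_k=u}w_1(x_1)\cdots w_k(x_k)\le C^{1+r}\,\|w_1\|_2\cdots\|w_k\|_2 .
\end{equation}
Conversely, if $Z$ is degenerate, then $Z(\Gamma)$ contains arbitrarily long arithmetic progressions for some $\Gamma$ of rank at most $2$.
\end{mainthm}

In Rudin's terminology, $Z(\Gamma)$ is a $\Lambda(p)$-set for all $p<\infty$ and all $\Gamma$ of finite rank if and only if $Z$ is non-degenerate.

Non-degeneracy is often automatic. If $Z$ meets a coset $t+T_0$ in a dense subset, then $T_0\to G$ has finite kernel, so $T_0$ is isogenous to a connected subgroup of $G$. In each of the following cases $T_0$ then has no non-zero homomorphism to $H$, so \emph{every} correspondence is non-degenerate:
\begin{itemize}
\item $H=\Ga^n$;
\item $G$ is an abelian variety and $H$ is affine, for example $H=\Gm^n$;
\item $G$ is a torus and $H$ is an abelian variety;
\item $G$ and $H$ are abelian varieties with no common simple isogeny factor.
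\end{itemize}

For simple $A$, the setting of \cite{C1}, we can move the rank out of the main terms and determine them exactly. A \emph{$B_m$-set} is a set in which a sum of $m$ elements determines the summands up to order.

\begin{mainthm}\label{C}
In Theorem~\ref{A}, suppose that $A$ is simple. There are $C=C(g,\delta,m)$ and a point $u_0\in F^n$, depending only on $f$, such that the following hold.
\begin{enumerate}
\item The set $f(\Gamma\cap U)$ is a union of at most $C^{1+r}$ $B_m$-sets.
\item Let $X\subseteq f(\Gamma\cap U)$ be finite, and put $N=|X|$ and $R=|X\cap(u_0-X)|$. Then
\begin{gather*}
\Bigl|\,|mX|-\frac{N^m}{m!}\Bigr|\le C^{1+r}N^{m-1},\\
\Bigl|E_m(X)-\sum_{0\le j\le m/2}\frac{(m!)^2}{4^j\,(j!)^2\,(m-2j)!}\,R^{2j}N^{m-2j}\Bigr|\le C^{1+r}N^{m-1}.
\end{gather*}
\end{enumerate}
\end{mainthm}

For $m=2$ this sharpens \eqref{choi} to
\[
E_2(X)\le 3|X|^2+C^{1+r}|X|,\qquad |X+X|\ge\tfrac12|X|^2-C^{1+r}|X| .
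\]
The constants $3$ and $\frac12$ are best possible, and simplicity is needed; see Remark~\ref{r:simple}.

Finally, Theorem~\ref{B} gives sum-product estimates for arbitrary finite sets. They are versions, in all dimensions, of the weak Erd\H os--Szemer\'edi and Bourgain--Chang type theorems of \cite{HMS}.

\begin{maincor}\label{D}
Let $Z$ be non-degenerate, with $(G,H,Z)$ of complexity at most $D$. Let $S\subseteq G$ be finite and non-empty.
\begin{enumerate}
\item If $|S+S|\le\kappa|S|$ with $\kappa\ge2$, then $E_m(X)\le\kappa^{C(m,D)}|X|^m$ for all $X\subseteq Z(S)$ and $m\ge2$.
\item For every integer $b\ge1$ there are $\ell\in\mathbb N$ and $c>0$, depending only on $b$ and $D$, such that
$\max\{|\ell S|,\,|(b+1)Z(S)|\}\ge c\,|Z(S)|^b$.
\end{enumerate}
\end{maincor}

\subsection{Method and inputs}
As in \cite{GP,HMS,C1,C2}, the Diophantine input is the uniform Mordell--Lang theorem. When $G$ is an abelian variety, and so for Theorems~\ref{A} and~\ref{C}, we need only the theorem of Gao, Ge and K\"uhne \cite{GGK}. For general semiabelian $G$ we use its extension in the preprint of Han, Luo and Yu \cite{HLY}. We do not claim that our constants are effective.

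Mordell--Lang reduces \eqref{main} to counting solutions above a coset in $G^k$. We do not classify these cosets. Instead we show that, on each of them, every summand is determined up to bounded ambiguity by the data it shares with the other summands \emph{one at a time} (Proposition~\ref{key}). The proof adapts the elimination of summands by differentiation that is familiar from the Darmois--Skitovich theorem (compare \cite{GO}). Each piece of shared data belongs to two summands, so a case of Finner's inequality \cite{Fi} gives the $\ell^2$ bound.

\section{Bounded sets and Mordell--Lang}\label{s:bounded}

Write $G$ as an extension of an abelian variety by $\Gm^e$. Let $\overline G$ be the compactification induced by $\Gm^e\subset(\PP^1)^e$. Let $\mathcal L$ be the tensor product of the line bundle of the boundary divisor with the pull-back of an ample line bundle on the abelian quotient. Then $\mathcal L$ is ample, and we always embed $G$ in projective space by a very ample power of such an $\mathcal L$. If $G$ is abelian, $\mathcal L$ is any ample line bundle. On $G^k$ we use the product data, which are of the same type. For $H$ we fix any locally closed projective embedding.

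Consider a product of at most $D$ projective spaces, each of dimension at most $D$. A subset has \emph{complexity at most $D$} if it is a Boolean combination of the zero sets of at most $D$ multihomogeneous polynomials of degree at most $D$. The triple $(G,H,Z)$ has complexity at most $D$ if $G$, $H$, $Z$ and the graphs of the two group laws do.

A number is \emph{bounded} if it is bounded in terms of $k$ and $D$, and a constructible set is \emph{bounded} if its complexity is. The letter $C$ denotes a bounded constant that may change from line to line. We use the following standard consequences of quantifier elimination and of degree bounds for polynomial ideals; see \cite{DS} and \cite[\S3 and Appendix A]{BGT}.

\begin{enumerate}
\item[(B1)] Points are bounded. A set obtained from bounded sets by boundedly many products, Boolean operations, coordinate projections and Zariski closures is bounded. In particular this covers fibres, translates, sums and stabilisers.
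\item[(B2)] A bounded locally closed set has boundedly many irreducible components, each of them bounded and of bounded degree. In particular, a finite bounded set has bounded cardinality.
\item[(B3)] The ideal of the closure of a bounded set is generated in bounded degree.
\end{enumerate}

Polynomials of bounded degree form a space of bounded dimension. So (B3) shows that the intersection of \emph{any} family of uniformly bounded closed subsets of $G^k$ is bounded. By (B3) and the Jacobian criterion, the locus in a bounded variety where a coordinate projection is injective on the Zariski tangent space is also bounded.

\begin{theorem}[Uniform Mordell--Lang; {\cite[Theorem 1.1]{GGK}, \cite[Theorem 1.1]{HLY}}]\label{ML}
Let $Y$ be an irreducible closed subvariety of a semiabelian variety $G$, and put $d=\deg_{\mathcal L}\overline Y$. Let $\Gamma\subseteq G$ be a subgroup of finite rank $r$. Then $Y\cap\Gamma$ is covered by at most $c(\dim G,d)^{1+r}$ cosets contained in $Y$.
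\end{theorem}

We need the cosets to be bounded as well. For abelian varieties this goes back to Bogomolov. We include a short general proof.

\begin{lemma}\label{maxcoset}
If $Y\subseteq G^k$ is closed and bounded, then every maximal coset contained in $Y$ is bounded.
\end{lemma}

\begin{proof}
After a translation, the coset is a subgroup $B$. The closed set $Y_1=\bigcap_{b\in B}(Y-b)$ is bounded and $B$-stable, and $0\in Y_1\subseteq Y$. Let $Y_2$ be an irreducible component of $Y_1$ through $0$. It is $B$-stable because $B$ is connected. The identity component $B'$ of the stabiliser of $Y_2$ is bounded, and $B\subseteq B'\subseteq Y_2\subseteq Y$. By maximality, $B=B'$.
\end{proof}

Let $p:(G\times H)^k\to G^k$ be the projection. A \emph{sheet} is a smooth irreducible locally closed set $W\subseteq(G\times H)^k$ such that $p$ restricts to an \'etale map from $W$ to a coset of $G^k$. This map need not be surjective. The coset equals $\overline{p(W)}$, so it is bounded if $W$ is. A point is a sheet.

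\begin{lemma}\label{cover}
Let $V\subseteq(G\times H)^k$ be bounded and locally closed, and suppose that $p|_V$ has finite fibres. If $\Gamma\subseteq G$ has rank $r$, then $V\cap p^{-1}(\Gamma^k)$ is covered by at most $C^{1+r}$ bounded sheets contained in $V$.
\end{lemma}

\begin{proof}
We use induction on $\dim V$, for all complexity bounds at once. The empty set is trivial, and by (B2) we may assume that $V$ is irreducible. Then $Y=\overline{p(V)}$ is bounded and irreducible, and $\dim Y=\dim V$.

Suppose first that $Y$ is a coset. Let $W$ be the open set of points $w\in V$ at which $dp$ is injective on $T_wV$. It is bounded, and it is non-empty by generic smoothness. For $w\in W$ we have $\dim T_wV\le\dim Y=\dim V$, so $V$ is smooth at $w$ and $p:V\to Y$ is \'etale there. Thus $W$ is a sheet. Apply the induction hypothesis to $V\setminus W$.

Suppose now that $Y$ is not a coset. The group $\Gamma^k$ has rank $kr$, so Theorem~\ref{ML} covers $Y\cap\Gamma^k$ by at most $C^{1+r}$ cosets $T\subsetneq Y$. Enlarge them to maximal cosets in $Y$, which are bounded by Lemma~\ref{maxcoset}. Each $V\cap p^{-1}(T)$ is then bounded and has smaller dimension than $V$. Apply the induction hypothesis to each of these sets.
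\end{proof}

\section{Additive identities on a sheet}

We identify all tangent spaces of a commutative algebraic group with its Lie algebra by translation.

\begin{lemma}\label{nolog}
Let $J$ be a semiabelian variety and let $q:Y\to J$ be \'etale, with $Y$ irreducible. Suppose that $\psi$ is a regular function on $Y$ and that $d\psi=q^*\omega$ for an invariant $1$-form $\omega$ on $J$. Then $\psi$ is constant.
\end{lemma}

\begin{proof}
Put $\tau=\mathrm{Tr}_{F(Y)/F(J)}(\psi)/[F(Y):F(J)]$. Derivations of $F(J)$ extend uniquely to $F(Y)$ and commute with the trace, so $d\tau=\omega$. In characteristic $0$, a pole of $\tau$ along a divisor would give a pole of $d\tau$. Hence $\tau$ is regular on $J$.

The function $\tau(x+y)-\tau(x)-\tau(y)+\tau(0)$ on $J^2$ has zero differential and vanishes at the origin. So $\tau-\tau(0)$ is a homomorphism $J\to\Ga$. It is zero because $J$ is semiabelian. Thus $\omega=0$ and $\psi$ is constant.
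\end{proof}

\begin{lemma}\label{flat}
Let $Y$ be smooth and irreducible, and let $z:Y\to G\times H$ be a morphism. Suppose that the image of $dz_y$ is the same subspace $\mathfrak t\subseteq\Lie(G\times H)$ for all $y\in Y$. Then $\overline{z(Y)}$ is a coset.
\end{lemma}

\begin{proof}
Translate so that $0\in z(Y)$. The closures of the $s$-fold sumsets of $z(Y)$ form an increasing chain of irreducible closed sets. They therefore equal a fixed set $T$ for large $s$. We have $T+T\subseteq T$, and hence $t+T=T$ for each $t\in T$ by dimension. So $T$ is a connected closed subgroup.

For large $s$ the sum map $Y^s\to T$ is dominant, and its differential has image $\mathfrak t$ everywhere. Generic smoothness gives $\dim T=\dim\mathfrak t=\dim\overline{z(Y)}$. Hence $\overline{z(Y)}=T$.
\end{proof}

Let $k\ge2$, and let $W$ be a sheet over the coset $b+B\subseteq G^k$. Write $(p_i,h_i):W\to G\times H$ for the $i$th coordinate map and $\pi_i:B\to G$ for the $i$th projection. Define closed subgroups of $B$ by
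\begin{equation}\label{KJ}
K_i=\ker\pi_i,\qquad J_i=\bigcap_{j\ne i}(K_i+K_j).
\end{equation}
They need not be connected. They are bounded if $W$ is.

\begin{proposition}\label{key}
Suppose that $W\subseteq Z_1\times\dots\times Z_k$, where the $Z_i$ are non-degenerate correspondences. Suppose that $n_1h_1+\dots+n_kh_k$ is constant on $W$ for some non-zero integers $n_1,\dots,n_k$. Then, for every $i$ and every $c\in b+B$, the map $h_i$ is constant on each irreducible component of $W\cap p^{-1}(c+J_i)$.
\end{proposition}

\begin{proof}
\emph{Step 1: higher derivatives.}
Since $W\to b+B$ is \'etale, the invariant vector field given by $v\in\Lie B$ lifts uniquely to a vector field $\partial_v$ on $W$. These fields commute and depend linearly on $v$. For $s\ge1$ define regular maps $W\to\Lie H$ by
\[
\Delta_j(v_1,\dots,v_s)=\partial_{v_1}\cdots\partial_{v_{s-1}}\bigl(dh_j(\partial_{v_s})\bigr).
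\]
Invariant $1$-forms on the commutative group $H$ are closed, and so are their pull-backs by $h_j$. This gives $\Delta_j(v,v')=\Delta_j(v',v)$. Hence $\Delta_j(v_1,\dots,v_s)$ is symmetric and multilinear in its arguments. Differentiating the constant map $\sum n_jh_j$ gives
\begin{equation}\label{sumzero}
\sum_{j=1}^k n_j\Delta_j(v_1,\dots,v_s)=0 .
\end{equation}

A fibre of $p_j$ is \'etale over a translate of $K_j$. So it is smooth, and the fields $\partial_v$ with $v\in\Lie K_j$ are tangent to it. Since $Z_j\to G$ has finite fibres, $h_j$ takes finitely many values on this fibre, and is therefore locally constant on it. Thus $\Delta_j(v)=0$ on $W$ for $v\in\Lie K_j$. By symmetry,
\begin{equation}\label{kill}
\Delta_j(v_1,\dots,v_s)=0\quad\text{whenever some argument lies in }\Lie K_j .
\end{equation}

\emph{Step 2: eliminating the other summands.}
Renumber so that $i=k$, and let $v_1,\dots,v_{k-1}\in\Lie J_k$. In characteristic $0$ we have $\Lie(K_k+K_j)=\Lie K_k+\Lie K_j$. So for each $j<k$ there is $v_j'\in\Lie K_j$ with $v_j-v_j'\in\Lie K_k$. Using \eqref{kill}, then \eqref{sumzero}, then \eqref{kill} again, we obtain
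\begin{equation}\label{poly}
n_k\Delta_k(v_1,\dots,v_{k-1})=n_k\Delta_k(v'_1,\dots,v'_{k-1})
=-\sum_{j<k}n_j\Delta_j(v'_1,\dots,v'_{k-1})=0 .
\end{equation}

\emph{Step 3: lowering the order.}
Let $Y$ be an irreducible component of $W\cap p^{-1}(c+J_k)$. It is \'etale over a translate of the identity component $J_k^0$, which is a semiabelian variety. The fields $\partial_v$ with $v\in\Lie J_k$ are tangent to $Y$ and span its tangent spaces.

Let $(*_s)$ be the statement that $\Delta_k(v_1,\dots,v_s)$ vanishes on $Y$ for all $v_1,\dots,v_s\in\Lie J_k$. By \eqref{poly}, $(*_s)$ holds for all $s\ge k-1$. Suppose that $s\ge2$ and that $(*_{s+1})$ holds. Let $\psi$ be a coordinate of $\Delta_k(v_1,\dots,v_{s-1})|_Y$, with all arguments in $\Lie J_k$. Then $\partial_v\psi$ is constant on $Y$ for every $v\in\Lie J_k$, so $d\psi$ is the pull-back of an invariant form on $J_k^0$. By Lemma~\ref{nolog}, $\psi$ is constant. This proves $(*_s)$. By descending induction, $(*_2)$ holds.

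\emph{Step 4: using non-degeneracy.}
By $(*_2)$, the vector $dh_k(\partial_v)$ is constant on $Y$ for each $v\in\Lie J_k$. So is $dp_k(\partial_v)=d\pi_k(v)$. Lemma~\ref{flat} shows that $(p_k,h_k)(Y)$ is dense in a coset of $G\times H$. This image lies in $Z_k$, which is non-degenerate. Hence $h_k$ is constant on $Y$.
\end{proof}

\section{Proofs of Theorems \ref{B} and \ref{A}}

We use the following case of Finner's inequality \cite{Fi}.

\begin{lemma}\label{finner}
Consider a simple graph on $\{1,\dots,k\}$, with a finite set $\Omega_e$ attached to each edge $e$. For each vertex $i$, let $\Phi_i\ge0$ be a function on $\prod_{e\ni i}\Omega_e$. Then
\[
\sum_{y\in\prod_e\Omega_e}\ \prod_{i=1}^k\Phi_i\bigl((y_e)_{e\ni i}\bigr)\le\prod_{i=1}^k\|\Phi_i\|_2 .
\]
\end{lemma}

\begin{proof}
Use induction on the number of edges. With no edges there is equality. For an edge $e=\{i,j\}$, only $\Phi_i$ and $\Phi_j$ involve $y_e$. Applying Cauchy--Schwarz to the sum over $y_e$ replaces them by $(\sum_{y_e}\Phi_i^2)^{1/2}$ and $(\sum_{y_e}\Phi_j^2)^{1/2}$. This removes the edge and preserves the $\ell^2$ norms.
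\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $X_i$ be the support of $w_i$. For each $x\in X_i$ choose \emph{one} point $\sigma_i(x)\in\Gamma$ with $(\sigma_i(x),x)\in Z_i$. A solution $\mathbf x\in\prod X_i$ of $x_1+\dots+x_k=u$ has a lift $((\sigma_i(x_i),x_i))_i$ in
\[
V=\{((P_i,x_i))_i\in Z_1\times\dots\times Z_k: x_1+\dots+x_k=u\}.
\]
By Lemma~\ref{cover}, the lifts lie on at most $C^{1+r}$ bounded sheets contained in $V$. Fix one such sheet $W$, over $b+B$, and let $\mathcal S$ be the set of solutions whose lifts lie on $W$. It suffices to prove
\begin{equation}\label{onesheet}
\sum_{\mathbf x\in\mathcal S}\prod_iw_i(x_i)\le C\prod_i\|w_i\|_2 .
\end{equation}

Use the notation \eqref{KJ}. For $\mathbf x\in\mathcal S$ put $\beta(\mathbf x)=(\sigma_i(x_i))_i-b\in B$. For $i\neq j$ let
\[
y_{ij}(\mathbf x)=y_{ji}(\mathbf x)\in B/(K_i+K_j)
\]
be the class of $\beta(\mathbf x)$. The coordinate $x_i$ determines $\sigma_i(x_i)$, and hence determines $\beta(\mathbf x)$ modulo $K_i$. So the formula
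\[
\lambda_i(x_i)=(y_{ij}(\mathbf x))_{j\ne i}
\]
defines a map $\lambda_i$ on the set $X_i'$ of $i$th coordinates of elements of $\mathcal S$.

We claim that the fibres of $\lambda_i$ have at most $M$ elements, with $M$ bounded. Indeed, the value of $\lambda_i(x_i)$ determines $\beta(\mathbf x)$ modulo $J_i$. So the solutions in $\mathcal S$ with a given value lift into a single set $W\cap p^{-1}(c+J_i)$. This set is bounded, so it has boundedly many irreducible components. By Proposition~\ref{key}, $h_i$ is constant on each of them. This proves the claim.

Define
\[
\Phi_i(\eta)=\sum_{x\in X_i',\ \lambda_i(x)=\eta}w_i(x).
\]
The claim and Cauchy--Schwarz give $\|\Phi_i\|_2\le M^{1/2}\|w_i\|_2$. Group the elements of $\mathcal S$ according to the values $y=(y_{ij})_{i<j}$, and apply Lemma~\ref{finner} to the complete graph:
\[
\sum_{\mathbf x\in\mathcal S}\prod_iw_i(x_i)\le\sum_y\prod_i\Phi_i\bigl((y_{ij})_{j\ne i}\bigr)\le M^{k/2}\prod_i\|w_i\|_2 .
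\]
This proves \eqref{onesheet}, and hence \eqref{main}.

For the converse, let $Z$ be degenerate. Then $Z$ contains a dense open subset $O$ of a coset $t+T_0$ whose image in $H$ has positive dimension. We may take $t\in O$. An algebraic group of positive dimension over $F$ has a point of infinite order, so there is $s\in T_0$ whose image in $H$ has infinite order. After replacing $s$ by a multiple, the closure $T_1$ of $\ZZ s$ is connected.

For each $\ell$, the set of $y\in t+T_1$ with $y,y+s,\dots,y+\ell s\in O$ is a finite intersection of non-empty open subsets of the irreducible variety $t+T_1$. It therefore meets the dense set $t+\ZZ s$. Let $\Gamma$ be generated by the images of $t$ and $s$ in $G$. Then $Z(\Gamma)$ contains a progression with $\ell+1$ distinct terms for every $\ell$.
\end{proof}

If $Z$ is non-degenerate and bounded, then so is $\{(P,-x):(P,x)\in Z\}$. Let $X_i\subseteq Z_i(\Gamma)$ be finite for $1\le i\le m$. Apply \eqref{main}, with $k=2m$ and $u=0$, to the indicator functions of $X_1,\dots,X_m,-X_1,\dots,-X_m$. This gives
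\begin{equation}\label{energy}
\#\Bigl\{(\mathbf x,\mathbf x')\in\Bigl(\prod_i X_i\Bigr)^2:\sum_i x_i=\sum_i x_i'\Bigr\}\le C^{1+r}\prod_i|X_i| .
\end{equation}
By Cauchy--Schwarz,
\begin{equation}\label{sumset}
|X_1+\dots+X_m|\ge C^{-1-r}\prod_i|X_i| .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{A}]
The graph $Z\subseteq A\times\Ga^n$ of $f$ is non-degenerate. In view of \eqref{energy} and \eqref{sumset}, it remains to bound the complexity in terms of $g$ and $\delta$.

Keep only a maximal linearly independent subfamily of $s_1,\dots,s_n$. The original $f$ is the new one followed by an injective linear map, so additive relations are unchanged. We may therefore assume $n\le h^0(L)=\delta/g!$.

The bundle $L^{\otimes3}$ embeds $A$ with degree $3^g\delta$ in a projective space of dimension $3^g\delta/g!-1$. Let $L_1,L_2,L_+,L_-$ be the pull-backs of $L$ to $A^2$ by the two projections, the sum and the difference. They are nef, and $L_++L_-\equiv2(L_1+L_2)$ numerically. So the graph of addition has degree
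\[
\bigl(3(L_1+L_2+L_+)\bigr)^{2g}\le\bigl(9(L_1+L_2)\bigr)^{2g}=9^{2g}\binom{2g}{g}\delta^2
\]
in the Segre embedding. An irreducible projective variety of degree $d$ is cut out, as a set, by forms of degree at most $d$. Hence $A$ and its group law have bounded complexity. Finally, $s_0^3$ and $s_0^2s_i$ are linear forms in our embedding, and $Z$ is defined by $s_0^3\ne0$ and $x_is_0^3=s_0^2s_i$ for $1\le i\le n$.
\end{proof}

\begin{remark}
By \eqref{main}, the equation $x_1+\dots+x_k=u$ has at most $C^{1+r}|X|^{k/2}$ solutions in a finite set $X\subseteq Z(\Gamma)$. The exponent is optimal for every $k$, including odd $k$. Take $f(P,Q)=x(P)-x(Q)$ on the square of an elliptic curve. Let $X=X_0-X_0$, where $X_0$ is a large $B_2$-set of $x$-coordinates of torsion points. The identity $(a_1-a_2)+\dots+(a_k-a_1)=0$ gives $\gg_k|X_0|^k\ge|X|^{k/2}$ solutions.
\end{remark}

\section{Simple abelian varieties: proof of Theorem \ref{C}}

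Let $A$ be simple. We may assume that $f$ is non-constant. In this section ``bounded'' means bounded in terms of $g$, $\delta$ and $m$; the complexity is controlled as in the proof of Theorem~\ref{A}. By an \emph{affine map} of abelian varieties we mean a homomorphism followed by a translation. The next lemma refines the argument of \cite[Proposition 5.1]{C1}.

\begin{lemma}\label{centre}
There is $u_0\in F^n$ with the following property. Let $\alpha,\beta:B\to A$ be surjective affine maps from an abelian variety. If $f\circ\alpha-f\circ\beta$ is constant, then it equals $0$. If $f\circ\alpha+f\circ\beta$ is constant, then it equals $u_0$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the sum of the polar divisors of the coordinates of $f$. It is effective and non-zero, hence ample because $A$ is simple. Only finitely many automorphisms of the variety $A$ preserve $\Pi$. Indeed, their linear parts lie in the finite automorphism group of the polarisation \cite[Proposition 17.5]{Mi}, and only finitely many translations preserve an ample divisor.

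In particular, the group of translations that fix $f$ is finite. We replace $A$ by its quotient by this group, and $f$, $\Pi$, $\alpha$, $\beta$ by the corresponding objects for the quotient. Now no non-zero translation fixes $f$.

Consider the automorphisms $\gamma$ of the variety $A$ such that $f\circ\gamma=\epsilon f+c$ for some $\epsilon=\pm1$ and $c\in F^n$. They preserve $\Pi$, so they form a finite group. Since $f$ is non-constant, $\gamma$ determines $(\epsilon,c)$, and the associated maps $x\mapsto\epsilon x+c$ also form a finite group. This group contains no non-zero translation. It therefore contains at most one map with $\epsilon=-1$. Write that map as $x\mapsto u_0-x$, or put $u_0=0$ if there is none.

Now suppose that $f\circ\beta=\epsilon f\circ\alpha+c$. Let $\alpha_0,\beta_0$ be the linear parts. If $t\in\ker\alpha_0$, then $f\circ\beta$ is invariant under translation by $t$. So $f$ is invariant under translation by $\beta_0(t)$, and $\beta_0(t)=0$. By symmetry, $\ker\alpha_0=\ker\beta_0$. Hence $\beta=\gamma\circ\alpha$ for an automorphism $\gamma$ of the variety $A$, and $f\circ\gamma=\epsilon f+c$. The previous paragraph gives $c=0$ if $\epsilon=1$, and $c=u_0$ if $\epsilon=-1$.
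\end{proof}

\subsection*{The shape of a sheet}
Put $\Sigma=f(\Gamma\cap U)$, and choose $\sigma:\Sigma\to\Gamma\cap U$ with $f(\sigma(x))=x$. Consider an equation
\begin{equation}\label{lin}
n_1x_1+\dots+n_kx_k=0,\qquad 2\le k\le2m,\quad n_i\in\ZZ,\quad 0<|n_i|\le m .
\end{equation}
Identify the graph of $f$ with $U$. By Lemma~\ref{cover}, the lifts $(\sigma(x_i))_i$ of the solutions in $\Sigma^k$ lie on at most $C^{1+r}$ bounded sheets. Each sheet is a dense open subset $W\subseteq U^k$ of a coset $b+B\subseteq A^k$, and $\sum n_if(P_i)=0$ on $W$.

For a given sheet, call an index $i$ \emph{fixed} if $\pi_i=0$, and \emph{moving} otherwise. If $i$ is moving, then $\pi_i$ is surjective because $A$ is simple. For moving indices write $i\sim j$ if $K_i^0=K_j^0$. We record two facts.

\begin{enumerate}
\item[(S1)] \emph{If $i\sim j$, then on $W$ the coordinate $P_i$ determines $P_j$ up to boundedly many choices.} Indeed, $\pi_j(K_i)$ is a finite bounded set.
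\item[(S2)] \emph{Every equivalence class has at least two elements.} Suppose that $\{i\}$ is a class. For $j\ne i$ we have $K_j^0\ne K_i^0$ and $\dim K_j\ge\dim K_i$. So $\pi_i(K_j^0)$ is non-zero, and hence equals $A$. Thus $K_i+K_j=B$ for all $j\ne i$, and $J_i=B$. By Proposition~\ref{key}, $f(P_i)$ is constant on $W$. This is impossible, because $\pi_i$ is surjective and $f$ is non-constant.
\end{enumerate}

\subsection*{Proof of part (1)}
Take the sheets for all the equations \eqref{lin}. There are at most $C^{1+r}$ in total. Let $\Sigma_0$ be the set of elements of $\Sigma$ that occur as the value $f(P_i)$ at a fixed index of one of these sheets. Then $|\Sigma_0|\le C^{1+r}$.

Join distinct $x,x'\in\Sigma$ by an edge if $(\sigma(x),\sigma(x'))=(P_i,P_j)$ for some point of one of the sheets and some $i\sim j$ on that sheet. By (S1), this graph has maximum degree at most $C^{1+r}$. Greedy colouring gives a proper colouring with at most $C^{1+r}$ colours. Give each element of $\Sigma_0$ a new colour of its own.

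Suppose that some colour class is not a $B_m$-set. Collecting terms in a non-trivial relation gives a solution of an equation \eqref{lin} in distinct elements of this class. Here $k\ge2$ because the coefficients sum to zero. The lift of the solution lies on one of the sheets. No $x_i$ lies in $\Sigma_0$, so no index is fixed. By (S2) there are $i\ne j$ with $i\sim j$. Then $x_i$ and $x_j$ are adjacent and have the same colour, a contradiction.

\subsection*{Proof of part (2)}
Use \eqref{lin} with $k=2m$, where $n_i=1$ for $i\le m$ and $n_i=-1$ for $i>m$. Say that $\mathbf x\in X^{2m}$ \emph{obeys} a perfect matching of the indices if, for each matched pair $\{i,j\}$,
\[
x_i=x_j\ \text{ when }n_i=-n_j,\qquad x_i+x_j=u_0\ \text{ when }n_i=n_j .
\]
Call $\mathbf x$ \emph{paired} if it obeys some matching. A matching has equally many pairs inside each half of the indices, so every paired tuple is a solution.

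We claim that at most $C^{1+r}N^{m-1}$ solutions in $X^{2m}$ are unpaired. Fix a sheet. Choose indices $i_1,i_2,\dots$ successively, so that $\pi_{i_{a+1}}$ is non-zero on $(K_{i_1}\cap\dots\cap K_{i_a})^0$; for $a=0$ this group is $B$. By simplicity, each step lowers its dimension by exactly $g$. The process ends with pairwise inequivalent moving indices $i_1,\dots,i_s$ such that
\[
(\pi_{i_1},\dots,\pi_{i_s}):B\to A^s
\]
is an isogeny. Its kernel is a finite bounded set, so the sheet contains at most $CN^s$ lifts of tuples in $X^{2m}$. By (S2), $s\le m$. The sheets with $s\le m-1$ contribute at most $C^{1+r}N^{m-1}$ solutions in total.

Suppose that $s=m$. By (S2), the classes are $m$ pairs $\{i_a,j_a\}$. The map $B\to\prod_aB/K_{i_a}^0$ is an isogeny. After translating by $b$, the rational map
\[
n_{i_a}f(P_{i_a})+n_{j_a}f(P_{j_a})
\]
is pulled back from the $a$th factor. These $m$ maps depend on independent variables and sum to zero, so each is constant. By Lemma~\ref{centre}, every solution that lifts to this sheet is paired. This proves the claim.

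The number of matchings with $j$ pairs inside each half is
\[
\Bigl(\frac{m!}{2^jj!\,(m-2j)!}\Bigr)^2(m-2j)!=\frac{(m!)^2}{4^j\,(j!)^2\,(m-2j)!}.
\]
Each is obeyed by exactly $R^{2j}N^{m-2j}$ tuples. The union of two different matchings is a graph with at most $m-1$ components, so at most $N^{m-1}$ tuples obey both. Together with the claim, this gives the formula for $E_m(X)$.

For the sumset, discard from $X^m$ the first halves of unpaired solutions, and the tuples with $x_i+x_j=u_0$ for some $i\ne j$. At most $C^{1+r}N^{m-1}$ tuples are discarded. Two remaining tuples with the same sum form a paired solution whose matching has no pair inside a half. They are therefore permutations of each other. Hence
\[
\frac{N^m-C^{1+r}N^{m-1}}{m!}\le|mX|\le\binom{N+m-1}{m}.
\]
This completes the proof of Theorem~\ref{C}. \qed

\begin{remark}\label{r:simple}
Since $R\le N$, and there are $(2m-1)!!$ matchings, we have
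\[
E_m(X)\le(2m-1)!!\,N^m+C^{1+r}N^{m-1}.
\]
The leading constant is attained by sets $X=-X$ of $y$-coordinates on a curve $y^2=x^3+ax+b$.

Both parts of Theorem~\ref{C} fail without simplicity. Take $f(P,Q)=(x(P),x(Q))$ on the square of an elliptic curve, and let $\Gamma$ be the torsion subgroup. A set $X=X_0\times X_0$ has $|X+X|\le(\frac14+o(1))|X|^2$. Also, every finite colouring of an infinite grid has a monochromatic rectangle, whose corners do not form a $B_2$-set.
\end{remark}

\section{Proof of Corollary \ref{D}}

We follow the passage from small doubling to small rank used in \cite{HMS}, which builds on work of Chang and of Mudgal. The input is the weak polynomial Freiman--Ruzsa theorem of Gowers, Green, Manners and Tao \cite[Theorem 1.3]{GGMT}. It gives an absolute constant $C_0$ such that every finite $S\subseteq\ZZ^a$ with $|S+S|\le\kappa|S|$, $\kappa\ge2$, has a subset of size at least $\kappa^{-C_0}|S|$ whose affine span has dimension at most $C_0\log\kappa$.

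(1) The group generated by $S$ is isomorphic to $\ZZ^a\times\prod_{i=1}^e\ZZ/q_i\ZZ$ with $e\le2\dim G$. Lift $S$ to $\ZZ^{a+e}$ using representatives in $[0,q_i)$. The lift has doubling at most $2^e\kappa$. So there is $S'\subseteq S$, with $|S'|\ge\kappa^{-C}|S|$, that generates a group of rank at most $C\log\kappa$.

Choose a maximal family of pairwise disjoint translates $t+S'$ with $t\in S$ (Ruzsa's covering argument). It has at most $|S+S|/|S'|\le\kappa^{C}$ members, and the corresponding sets $t+S'-S'$ cover $S$. Thus $S$ is covered by at most $\kappa^C$ subgroups, each of rank at most $C\log\kappa$.

Every tuple in $X^{2m}$ lies in $Z(\Gamma)^{2m}$, where $\Gamma$ is a sum of $2m$ of these subgroups. Apply \eqref{energy} to $X\cap Z(\Gamma)$ for each such $\Gamma$. This gives
\[
E_m(X)\le\kappa^{2mC}\,C^{1+2mC\log\kappa}\,|X|^m\le\kappa^{C(m,D)}|X|^m .
\]

(2) Put $N=|Z(S)|$, which we may assume is positive. Let $C_1$ be the exponent in part (1) for $m=b+1$. Put $j=\lceil bC_1\rceil$ and $\ell=2^j$. If $|\ell S|\ge N^b$, we are done. Otherwise there is $0\le i<j$ with $|2^{i+1}S|\le N^{b/j}|2^iS|$. Some translate of $2^iS$ contains $S$. Apply part (1) to this translate, with $\kappa=2N^{b/j}$ and $X=Z(S)$. We get $E_m(X)\le2^{C_1}N^{m+1}$, and therefore $|mX|\ge2^{-C_1}N^{b}$. \qed

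\end{document}
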